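# On the Optimal High-dimensional Power of Two-Sample Tests under Mean-shift Alternatives with Unknown Covariance

Claude

*Autonomous unpublished manuscript*

## Abstract

In high dimensions, kernel two-sample tests have the best possible power against a shift in means when the covariance is spherical. For an unknown covariance many tests have been proposed, but their power has mostly been compared with one another and not with the best achievable.

We determine the best achievable power. Take $n$ samples from each of two distributions on $\mathbb R^d$ whose common covariance has condition number at most $\kappa$. Against mean shifts of Mahalanobis length at least $\psi$, the minimax power is
$$\Phi\left(\frac{(1-\theta)\,n\psi^2}{\sqrt{8(d-2n\theta^2)}}-z_\alpha\right)+o(1),\qquad \theta=\min\Big\{1-\frac1\kappa,\ \frac d{2n}\Big\},$$
as $n$ and $d$ grow at any relative rate. There is a phase transition at $d/2n=1-1/\kappa$. Below it, no test improves on the power of Hotelling's test. Above it, a ridge-regularized test with an explicit ridge is optimal. The optimal test is valid in finite samples under every null $P=Q$, and its power guarantee needs only eight moments. We also show that when $d$ is proportional to $n$, every test that is optimal for spherical covariance is strictly suboptimal for every $\kappa>1$.

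## 1 Introduction

We observe independent samples $x_1,\dots,x_n\sim P$ and $y_1,\dots,y_n\sim Q$ in $\mathbb R^d$ and test $H_0:P=Q$. Following Ramdas et al. (2014), we distinguish *general alternatives* (GA), where $P\ne Q$ in any way, from *mean-shift alternatives* (MSA), where $\delta:=\mu_P-\mu_Q\neq0$.

That paper computed the power of the linear-time Maximum Mean Discrepancy (MMD) test under MSA with spherical covariance. It closed by asking for minimax lower bounds relating $n$, $d$ and the signal-to-noise ratio. We answer this question with exact constants when the covariance is unknown and need not be spherical.

### 1.1 Terminology

A test is a function of the data with values in $[0,1]$, the probability of rejection. Its *worst-case power* is the infimum of its power over a set of alternatives. The *minimax power* is the largest worst-case power of a level $\alpha$ test.

For a common covariance $\Sigma$, the signal-to-noise ratio is
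$$\Psi:=(\delta^T\Sigma^{-1}\delta)^{1/2}.$$
It equals $\|\delta\|/\sigma$ when $\Sigma=\sigma^2I$. For Gaussians, $\Psi^2/2$ is the Kullback–Leibler divergence between $P$ and $Q$. We write $\Phi$ for the standard normal cdf and $z_\alpha$ for its $(1-\alpha)$ quantile. The matrix $A_{\rm off}$ is $A$ with its diagonal set to zero.

### 1.2 Motivation

The first motivation is a choice that every high-dimensional mean test must make. Estimating $\Sigma$ adds noise, and ignoring $\Sigma$ wastes signal. A sharp lower bound is needed to know the right compromise.

The second concerns the price of generality. For spherical covariance, a kernel test designed for GA does as well under MSA as any specialized test. We want to know whether this survives when the covariance is only well conditioned.

### 1.3 Related Work (MSA)

With known covariance, the minimax power is classical (Ingster and Suslina, 2003). With unrestricted covariance, Giri, Kiefer and Stein (1963) proved that Hotelling's test is minimax in the smallest nontrivial case. Linnik, Prokhorov and Shalaevskii (1967) proved approximate minimaxity in large samples. These results do not address bounded conditioning or $d>2n$.

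Bai and Saranadasa (1996) showed that Hotelling's test loses efficiency by a factor $1-d/2n$. They and Chen and Qin (2010), henceforth CQ, proposed tests that do not invert the sample covariance. Intermediate proposals use random projections (Lopes et al., 2011), a ridge (Chen et al., 2011), or nonlinear shrinkage (Robinson and Latimer, 2025).

Closest to our upper bound on risk is Li et al. (2020), who choose the ridge by Bayes and minimax criteria *within the family of ridge tests*. Blanchard and Fermanian (2023) give minimax rates up to constants for Euclidean separation. We know of no earlier result giving the sharp minimax power among all tests under a bound $\kappa>1$ on the condition number.

### 1.4 Related Work (GA)

The MMD test is due to Gretton et al. (2012). Ramdas et al. (2015) showed that its quadratic-time version, with a Gaussian kernel of large bandwidth, has the asymptotic power of CQ under MSA, subject to regularity conditions. They also showed that this power is optimal, including constants, for spherical covariance. Yan and Zhang (2023) and Gao and Shao (2023) extended the power analysis to wider classes of kernels and alternatives.

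## 2 Minimax power (known covariance)

We recall the classical argument, which we also need later. Throughout, $\psi$ is the smallest value of $\Psi$ under the alternative, and
$$\rho=\frac d{2n},\qquad \Delta^2=\frac{n\psi^2}2,\qquad a=\frac{n\psi^2}{\sqrt{8d}}=\frac{\Delta^2}{\sqrt{2d}},$$
$$Y=\sqrt{n/2}\,(\bar x-\bar y),\qquad \xi=\mathbb EY=\sqrt{n/2}\,\delta .$$
Thus $\Psi\ge\psi$ is the same as $\xi^T\Sigma^{-1}\xi\ge\Delta^2$.

Let $P=N(\delta/2,I)$ and $Q=N(-\delta/2,I)$, and suppose $a$ has a limit in $(0,\infty)$. Draw $\xi\sim N(0,\epsilon I)$ with $\epsilon=(1+d^{-1/4})\Delta^2/d$. Then $\Psi\geq\psi$ with probability tending to one. The likelihood ratio of this mixture to the null is
$$L=(1+\epsilon)^{-d/2}\exp\Big(\frac{\epsilon\|Y\|^2}{2(1+\epsilon)}\Big).$$
It is increasing in $Z:=(\|Y\|^2-d)/\sqrt{2d}$, and under the null
$$\log L=aZ-a^2/2+o_P(1).\tag{1}$$
The statistic $Z$ is asymptotically $N(0,1)$ under the null and $N(a,1)$ under the mixture. By the Neyman–Pearson lemma, no level $\alpha$ test has worst-case power above
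$$\Phi(a-z_\alpha)+o(1).\tag{2}$$

We say that a test has *efficiency* $\mathcal E$ if its worst-case power is $\Phi(a\sqrt{\mathcal E}-z_\alpha)+o(1)$.

### 2.1 The challenges with unknown covariance

- **C1.** Both hypotheses now need a prior on $\Sigma$, so the likelihood ratio is a ratio of two high-dimensional integrals.
- **C2.** The law of this ratio is needed at every relative rate of $n$ and $d$.
- **C3.** The matching test must be calibrated without knowing $\Sigma$ or the shape of $P$.
- **C4.** The test must be no worse at any covariance and any direction of $\delta$ than at the least favorable ones.

## 3 Assumptions and Contributions

Fix $\alpha\in(0,1)$, $\kappa\ge1$ and $K\ge105$.

- **A1.** $x_i=\mu_P+\Gamma s_i$ and $y_i=\mu_Q+\Gamma t_i$, where $\Gamma$ is an invertible $d\times d$ matrix. All coordinates of all $s_i,t_i$ are i.i.d., with mean $0$, variance $1$ and eighth moment at most $K$.
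- **A2.** The eigenvalues of $\Sigma=\Gamma\Gamma^T$ satisfy $\sigma_{\max}^2\le\kappa\,\sigma_{\min}^2$.

The means, $\Gamma$ and the law of the coordinates are unknown. Since $K\geq105$, Gaussians are included. Let $\beta^*$ be the minimax power in this model for $\delta=0$ against $\Psi\ge\psi$.

**Theorem 1.** *Let $(n,d)\to\infty$ at any relative rate, and let $\psi=\psi_{n,d}$ be arbitrary. Then*
$$\beta^*=\Phi\big(a\sqrt{\mathcal E^*}-z_\alpha\big)+o(1),\qquad \mathcal E^*=\frac{(1-\theta)^2}{1-\theta^2/\rho},\qquad \theta=\min\Big\{1-\frac1\kappa,\ \rho\Big\}.$$
*The upper bound on power already holds for Gaussian data. The test of Section 3.2 attains the bound, does not depend on $\psi$, and has level $\alpha$ in finite samples whenever $P=Q$, with no assumption on $P$.*

The two values of $\theta$ give two regimes.

**Corollary 1.** *If $\rho\le1-1/\kappa$, then $\mathcal E^*=1-\rho$, whatever the value of $\kappa$.*

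This is the efficiency that Bai and Saranadasa found for Hotelling's test. So once $\kappa\ge1/(1-\rho)$, the loss they discovered cannot be avoided by any test. For example, if the dimension is half the total sample size, knowing that $\kappa\le2$ is of no use in the worst case.

**Corollary 2.** *If $\rho>1-1/\kappa$, then*
$$\mathcal E^*=\frac{\rho}{\rho\kappa^2-(\kappa-1)^2}.$$
*This equals $1/(2\kappa-1)$ at $d=2n$, and tends to $1/\kappa^2$ as $d/n\to\infty$.*

Our second theorem shows that optimality at spherical covariance has a price.

**Theorem 2.** *Let $\rho\to\rho_\infty\in(0,\infty)$, let $a$ have a limit in $(0,\infty)$, and let $\kappa>1$. Consider any tests that have size at most $\alpha+o(1)$ at $P=Q=N(0,I)$, and attain the bound (2) uniformly over Gaussian alternatives with $\Sigma=I$ and $\Psi\ge\psi$. Their worst-case power under A1, A2 is at most*
$$\Phi\big((1-\theta')a-z_\alpha\big)+o(1),\qquad \theta'=\min\{1-1/\kappa,\ \sqrt{\rho_\infty}\}.$$
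*In the limit, this is strictly smaller than $\beta^*$.*

### 3.1 Remarks about assumptions

A1 is the model of Ramdas et al. (2014), with a general $\Gamma$ in place of a rotation and eight moments in place of six. If the covariance is known to lie within constant factors of a given matrix, whitening by that matrix gives A2.

The test uses the value of $\kappa$. By Theorem 2 this cannot be avoided, since no test is optimal for both $\kappa=1$ and some $\kappa>1$ when $d$ is proportional to $n$.

### 3.2 The test and the choice of ridge

Let $D_i=(x_i-y_i)/\sqrt2$ and $S_i=(x_i+y_i)/\sqrt2$, and let $D$ have columns $D_i$. For $0<\lambda<\infty$ define
$$C=\sum_i(S_i-\bar S)(S_i-\bar S)^T+\lambda I,\qquad h=D^T(DD^T+C)^{-1}D .$$
For $\lambda=\infty$ put $h=D^TD$, which gives the U-statistic form of CQ.

The test rejects when $\sum_{i\ne j}h_{ij}$ exceeds the $(1-\alpha)$ quantile of $\sum_{i\ne j}\varepsilon_i\varepsilon_jh_{ij}$ given the data. Here the $\varepsilon_i$ are independent uniform signs. Up to centering and a monotone transformation, the statistic is the ridge Hotelling statistic; see (4).

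If $\kappa=1$ or $d>n^{3/2}$, take $\lambda=\infty$. Otherwise put $\hat\sigma^2=\|x_1-x_2\|^2/(2d)$, discard the first two pairs, and take
$$\lambda=\hat\sigma^2\Big(\lambda_0+\frac n{\log n}\Big),\qquad \lambda_0=\frac{\big(d-2n(1-1/\kappa)\big)_+}{\kappa-1}.\tag{3}$$
If $\hat\sigma=0$, accept. The term $n/\log n$ only keeps the inverse stable. The main term $\lambda_0$ vanishes exactly in the regime of Corollary 1.

### 3.3 Comparisons to CQ and MMD

Appendix B shows that CQ has efficiency $1/\kappa^2$. The table evaluates the formulas.

| $d/2n$ | $\kappa$ | CQ | Hotelling | $\mathcal E^*$ |
|---|---|---|---|---|
| 1/2 | 2 | 1/4 | 1/2 | 1/2 |
| 1/2 | 10 | 1/100 | 1/2 | 1/2 |
| 9/10 | 2 | 1/4 | 1/10 | 9/26 |
| 1 | 10 | 1/100 | undefined | 1/19 |
| 2 | 4 | 1/16 | undefined | 2/23 |

For $\kappa>1$, CQ is minimax only when $d/n\to\infty$. The same conclusion applies to the quadratic-time MMD test wherever it has the power of CQ. Theorem 2 shows that, in the proportional regime, no other kernel or bandwidth can repair this while remaining optimal for spherical covariance.

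Consistency against GA is itself free. Run our test at level $\alpha-1/\log n$, and also reject if the sign-calibrated Gaussian MMD test rejects at level $1/\log n$. The proof of Theorem 1 is unaffected. For fixed $P\ne Q$, the unnormalized MMD statistic is of order $n^2$, while its critical value is $O(n\sqrt{\log n})$ by Chebyshev's inequality. So the combined test is consistent.

## 4 Proof of Theorem 1

We address C1–C4 in turn. By passing to subsequences, we may assume that $\rho$ and $a$ converge in $[0,\infty]$. Worst-case power is monotone in $\psi$, and $\kappa^{-2}\le\mathcal E^*\le1$. So we may take $\lim a\in(0,\infty)$ when bounding $\beta^*$ from above, and $a$ bounded when analyzing our test.

### 4.1 An exactly solvable prior

Take Gaussian data with $\mu_P=-\mu_Q$. For $b\in\mathbb R^d$ and $\zeta\ge0$, set
$$\Sigma^{-1}=I+bb^T,\qquad \xi=\sqrt\zeta\,\Sigma b,\qquad R=\frac{\|b\|^2}{1+\|b\|^2}.$$
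The condition number is $1/(1-R)$, and $\xi^T\Sigma^{-1}\xi=\zeta R$. For $c>0$, give $b$ the density
$$\pi_\zeta(b)=C_\zeta^{-1}(1+\|b\|^2)^{-n}\exp\big(-c\|b\|^2/2+\zeta R/2\big).$$
Let $p_\zeta$ be the resulting marginal density of the data. The case $\zeta=0$ is a mixture of nulls.

This is the prior of Kiefer and Schwartz (1965) with a Gaussian damping factor, and the observation that such priors give Hotelling-type Bayes tests is theirs. We also need the law of the Bayes statistic, which turns out to be that of $R$.

**Lemma 1.** *Let $B=\sum_i(x_ix_i^T+y_iy_i^T)$ and $T=Y^T(B+cI)^{-1}Y$. Then $p_\zeta/p_0\propto e^{\zeta T/2}$. For every $\zeta\ge0$, the law of $T$ under $p_\zeta$ equals the law of $R$ under $\pi_\zeta$.*

*Proof.* Given $b$, the density of the data is
$$(2\pi)^{-nd}(1+\|b\|^2)^n\exp\Big(-\tfrac12\operatorname{tr}B-\tfrac12b^TBb+\sqrt\zeta\,b^TY-\tfrac12\zeta R\Big).$$
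After multiplying by $\pi_\zeta$, the integral over $b$ is Gaussian. It gives
$$p_\zeta=C_\zeta^{-1}(2\pi)^{-nd+d/2}e^{-\operatorname{tr}B/2}\det(B+cI)^{-1/2}e^{\zeta T/2}.$$
Hence $p_\zeta/p_0=(C_0/C_\zeta)e^{\zeta T/2}$. Integrating against $p_0$,
$$\mathbb E_{p_0}e^{\zeta T/2}=C_\zeta/C_0=\mathbb E_{\pi_0}e^{\zeta R/2}\qquad\text{for all }\zeta\ge0 .$$
Both $T$ and $R$ lie in $[0,1]$, so their laws agree at $\zeta=0$. For $\zeta>0$ both laws undergo the same exponential tilt. ∎

### 4.2 The upper bound on power

**Lemma 2.** $\beta^*\le\Phi(a\sqrt{\mathcal E^*}-z_\alpha)+o(1)$.

*Proof.* If $\kappa=1$ or $\rho\to0$, then $\mathcal E^*\to1$ and (2) applies. Otherwise fix $\eta>0$ and $0<\vartheta<\min\{1-1/\kappa,\lim\rho\}$. Take
$$c=\frac{(1-\vartheta)(d-2n\vartheta)}{\vartheta},\qquad \zeta=\frac{(1+\eta)\Delta^2}{\vartheta}.$$
Then $c>0$ for large $n$.

Under $\pi_0$, the variable $u=\log\|b\|^2$ has density proportional to $e^{f(u)}$, where
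$$f(u)=\tfrac d2u-n\log(1+e^u)-\tfrac c2e^u .$$
The function $f$ is concave. Its maximum is at $u_0=\log\frac\vartheta{1-\vartheta}$, where $R=\vartheta$, and
$$v:=-f''(u_0)=\tfrac12(d-2n\vartheta^2)\ \ge\ \tfrac12(1-\vartheta)d .$$
Since $|f'''|\le-f''$, the value $-f''(u_0+t)$ lies between $ve^{-|t|}$ and $ve^{|t|}$.

Put $z=\sqrt v(u-u_0)$. For each fixed $z$ it follows that $f(u)-f(u_0)\to-z^2/2$. For all $z$,
$$f(u)-f(u_0)\le-\tfrac13\min\{z^2,\sqrt v\,|z|\}.$$

Passing from $\pi_0$ to $\pi_\zeta$ adds $\zeta(R-\vartheta)/2$ to the exponent, up to a constant. Since $dR/du=R(1-R)\le1/4$ and $\zeta=O(\sqrt v)$, this term is bounded by a constant times $|z|$. For fixed $z$ it converges to $\omega z$, where
$$\omega=\lim\frac{\zeta\,\vartheta(1-\vartheta)}{2\sqrt v}=(1+\eta)\lim\frac{a(1-\vartheta)}{\sqrt{1-\vartheta^2/\rho}} .$$
By dominated convergence, $z$ tends in law to $N(0,1)$ under $\pi_0$ and to $N(\omega,1)$ under $\pi_\zeta$.

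In particular, $R\to\vartheta$ in probability under both priors. So, with probability tending to one, the condition number is at most $\kappa$ and $\zeta R\ge\Delta^2$. A level $\alpha$ test therefore has size at most $\alpha+o(1)$ under $p_0$. Its worst-case power is at most its power under $p_\zeta$, plus $o(1)$.

By Lemma 1 and the Neyman–Pearson lemma, that power is at most $\Phi(\omega-z_\alpha)+o(1)$. Let $\eta\downarrow0$ and $\vartheta\uparrow\lim\theta$. ∎

The least favorable covariance is thus spherical except for one small eigenvalue, in the direction of the shift.

### 4.3 Calibration

Swapping $x_i$ with $y_i$ changes the sign of $D_i$ and leaves $C$ and $DD^T$ unchanged. Swaps therefore turn $h_{ij}$ into $\varepsilon_i\varepsilon_jh_{ij}$. They preserve the law of the data when $P=Q$, so the test has level $\alpha$.

Write
$$V(h)=\|h_{\rm off}\|_F^2,\qquad Z(h)=\frac{\sum_{i\ne j}h_{ij}}{\sqrt{2V(h)}}.$$
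We use the following special case of de Jong (1987, Theorem 5.2).

**Lemma 3.** *If $A_n$ are symmetric matrices with zero diagonal and $\|A_n\|_{\rm op}/\|A_n\|_F\to0$, then $\varepsilon^TA_n\varepsilon/(\sqrt2\|A_n\|_F)$ tends in law to $N(0,1)$.*

Suppose $\|h_{\rm off}\|_{\rm op}^2/V(h)\to0$ in probability. Lemma 3 then shows that the critical value for $Z(h)$ tends to $z_\alpha$ in probability. If also $P=Q$, then $Z(h)$ tends in law to $N(0,1)$.

For finite $\lambda$ we have $0\preceq h\preceq I$, so $\|h_{\rm off}\|_{\rm op}\le1$. In that case it suffices that $V(h)\to\infty$.

### 4.4 The worst-case power of the test

If $\kappa=1$ or $d>n^{3/2}$, then $\mathcal E^*=\kappa^{-2}+o(1)$, and Appendix B proves the claim. Now let $\kappa>1$ and $d=O(n^{3/2})$, and take an arbitrary sequence of alternatives with $\Psi\ge\psi$.

The test is scale invariant, so we assume that the eigenvalues of $\Sigma$ lie in $[1,\kappa]$. Put $\bar\sigma^2=\operatorname{tr}\Sigma/d$. The estimate $\hat\sigma^2$ has mean $\bar\sigma^2$ and variance $O(1/d)$, and it is independent of the retained pairs. Conditioning on it, we may treat
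$$\lambda=(1+o(1))\,\bar\sigma^2(\lambda_0+n/\log n)$$
as deterministic. From now on $n$ counts the retained pairs, which changes no limit.

Let $D^0,S^0$ be the $d\times n$ matrices built from the noise vectors $\Gamma s_i,\Gamma t_i$ alone. Define
$$G=(D^0D^{0T}+S^0S^{0T}+\lambda I)^{-1},\qquad \hat h=D^{0T}GD^0,$$
$$\tau=\mathbb E\operatorname{tr}(\Sigma G),\qquad m=\frac1{1+\tau},\qquad U=\mathbb E\operatorname{tr}(\Sigma G\Sigma G),\qquad \ell=\frac\lambda{\sigma^2_{\max}}.$$

**Lemma 4.** *In this setting:*

*(a) $\tau\le(1+o(1))\,\theta/(1-\theta)$.*

*(b) $\xi^TG\xi\ge(1-o_P(1))\,\xi^T\Sigma^{-1}\xi/(\kappa\ell+2nm)$.*

*(c) $U\le(1+o(1))\,\tau/(\ell+2nm^2)$.*

*(d) $\operatorname{tr}\hat h/n=1-m+o_P(1)$ and $V(\hat h)=(1+o_P(1))\,n^2m^4U$. Moreover $n^2m^4U\to\infty$.*

The proof is in Appendix A. The next lemma is where the choice (3) matches the lower bound.

**Lemma 5.** $(\kappa\ell+2nm)^2\,U\le(1+o(1))\,d/\mathcal E^*$.

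*Proof.* By (a), $m\ge(1-o(1))(1-\theta)\ge(1-o(1))/\kappa$. Also $\ell\le\lambda/\bar\sigma^2$. By (c), it suffices to bound
$$J=\frac{\tau(\kappa\ell+2nm)^2}{\ell+2nm^2}.$$

If $\lambda_0=0$, then $\theta=\rho$ and $\ell=o(n)$. Hence
$$J=(1+o(1))\,2n\tau\le(1+o(1))\,\frac d{1-\rho}.$$

If $\lambda_0>0$, then $\theta=1-1/\kappa$ and $n=O(d)$. The bound on $m$ gives $\kappa\ell+2nm\le(1+o(1))\,\kappa(\ell+2nm^2)$. Since $\tau m=1-m$,
$$J\le(1+o(1))\,\kappa\big(\kappa\tau\ell+2n(1-m)\big).$$
By (a) and (3), $\tau\ell\le d-2n\theta+o(d)$ and $1-m\le\theta+o(1)$. Therefore
$$J\le(1+o(1))\,\kappa^2(d-2n\theta^2)=(1+o(1))\,d/\mathcal E^*.\qquad∎$$

We now compare the observed matrix $h$ with the matrix $h^0$ that the test would compute from the noise alone.

**The variance and the trace.** Let $e=(1,\dots,1)^T/\sqrt n$. Then $D=D^0+\xi e^T$, and $C$ does not depend on the means. The identity
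$$h=I-(I+D^TC^{-1}D)^{-1}$$
shows that $h-h^0$ has rank at most two. It also shows that $h^0-\hat h$ has rank at most one, since $\hat h$ arises from a rank-one change in $C$.

All three matrices lie between $0$ and $I$. So their traces, and their values of $\sqrt V$, differ by $O(1)$, however large the shift. By Lemma 4(d) and Section 4.3, the critical value tends to $z_\alpha$ and $Z(h^0)$ tends in law to $N(0,1)$.

**The signal.** Let $W=D(I-ee^T)D^T+C$. This is the within-sample scatter matrix plus $\lambda I$, and it does not depend on the means. Since $Y=De$, the Sherman–Morrison formula gives
$$\sum_{i\neq j}h_{ij}=\frac{nq}{1+q}-\operatorname{tr}h,\qquad q=Y^TW^{-1}Y.\tag{4}$$

Define $Y_0$ and $q_0$ in the same way from the noise. Because $Z(h^0)=O_P(1)$ and $V(h^0)\le n$, equation (4) and Lemma 4(d) give $q_0=\tau+o_P(1)$.

Assume $\xi\neq0$, since otherwise $q=q_0$. Put
$$G_0=(W+Y_0Y_0^T)^{-1},\qquad g=\xi^TG_0\xi,\qquad r=\xi^TG_0Y_0 .$$
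The matrix $G_0=(D^0D^{0T}+C)^{-1}$ is invariant under swaps of the noise. The average of $r^2$ over swaps is $\|D^{0T}G_0\xi\|^2/n\le g/n$. Hence $r^2/g=O_P(1/n)$.

We have $W^{-1}\succeq G_0$ and $W^{-1}Y_0=(1+q_0)G_0Y_0$. So, for any fixed $\eta\in(0,1/2)$,
$$q-q_0\ \ge\ g+2(1+q_0)r\ \ge\ (1-\eta)g-\frac{(1+q_0)^2r^2}{\eta g}\ =\ (1-\eta)g-O_P(1/n).$$

Since $G_0\succeq G$, Lemma 4(b) gives $g\ge(1-o_P(1))g_*$, where $g_*=\Delta^2/(\kappa\ell+2nm)$. Note that $g_*=O(\sqrt d/n)\to0$. The map $q\mapsto q/(1+q)$ is increasing, and its derivative near $q_0$ is $m^2(1+o_P(1))$. Thus, with probability tending to one,
$$\sum_{i\ne j}h_{ij}\ \ge\ \sum_{i\ne j}h^0_{ij}+(1-2\eta)\,nm^2g_*-O_P(1).$$

Divide by $\sqrt{2V(h)}=(1+o_P(1))\,nm^2\sqrt{2U}$, which tends to infinity. By Lemma 5, $g_*/\sqrt{2U}\ge(1-o(1))\,a\sqrt{\mathcal E^*}$. Therefore
$$Z(h)\ \ge\ Z(h^0)+(1-2\eta)\,a\sqrt{\mathcal E^*}-o_P(1).$$
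Letting $\eta\downarrow0$, the power is at least $\Phi(a\sqrt{\mathcal E^*}-z_\alpha)-o(1)$. Together with Lemma 2, this proves Theorem 1. ∎

## 5 Proof of Theorem 2

We show that an optimal test for $\Sigma=I$ must agree with the chi-square test. It must then continue to agree with it under a covariance spike too weak to detect. The contiguity of such spikes is due to Onatski, Moreira and Hallin (2013), and we verify the version we need.

Let $\phi$ be the given test, and let $\mathbb E_0$ denote expectation under $P=Q=N(0,I)$. In the notation of Section 2, put
$$\phi^*=\mathbf 1\{Z>z_\alpha\}=\mathbf 1\{L>k_n\}.$$
By (1), $k_n$ is bounded. The assumptions on the size and power of $\phi$ give
$$\mathbb E_0\big[|\phi^*-\phi|\,|L-k_n|\big]=\mathbb E_0\big[(\phi^*-\phi)(L-k_n)\big]\le o(1).$$
By (1), $L$ has a continuous limiting law. Hence $\mathbb E_0|\phi^*-\phi|\to0$.

Fix $0<\vartheta<\theta'$. For a unit vector $u$, take Gaussian data with
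$$\mu_P=-\mu_Q,\qquad \Sigma=I-\vartheta uu^T,\qquad \xi=\Delta\sqrt{1-\vartheta}\,u .$$
This alternative satisfies A2 and has $\Psi=\psi$. Let $L_u$ be its likelihood ratio to the null, and let $\bar L$ be the average of $L_u$ over uniform $u$.

With $w=u^Tu'$, a Gaussian integral gives
$$\mathbb E_0L_uL_{u'}=(1-\vartheta^2w^2)^{-n}\exp\Big(\frac{(1-\vartheta)\Delta^2w}{1+\vartheta w}\Big)\le(1-w^2)^{-n\vartheta^2}e^{\Delta^2|w|}.$$
The density of $w$ is $O(\sqrt d)\,(1-w^2)^{(d-3)/2}$. Since $\vartheta^2<\rho_\infty$ and $\Delta^2=O(\sqrt d)$,
$$\mathbb E_0\bar L^2\le O(\sqrt d)\int_{\mathbb R}\exp\Big(-\tfrac12(d-3-2n\vartheta^2)w^2+\Delta^2|w|\Big)dw=O(1).$$

By Cauchy–Schwarz, $\phi$ and $\phi^*$ have the same limiting power averaged over $u$. Under each of these alternatives, $\|Y\|^2$ is distributed as $\chi^2_{d-1}+(1-\vartheta)(\Delta+N(0,1))^2$, with independent terms. So $\phi^*$ has power $\Phi((1-\vartheta)a-z_\alpha)+o(1)$. Letting $\vartheta\uparrow\theta'$ gives the bound.

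The bound is strictly below $\beta^*$ because $\theta'\ge\lim\theta>0$ and $(1-\theta)^2<\mathcal E^*$ in the limit. ∎

## 6 Conclusion

We have found the exact asymptotic tradeoff between signal, dimension, sample size and conditioning in two-sample mean testing. The optimal test moves from Hotelling's test, through ridge regularization, to CQ as $d/n$ grows. The optimality of kernel tests for spherical covariance extends to well-conditioned covariances when $d\gg n$, and fails when $d$ is proportional to $n$.

Our results are asymptotic and worst-case. They do not cover growing $\kappa$, unequal covariances or sparse shifts, and they do not identify the best test for a particular known spectrum.

## References

- Bai, Z. and Saranadasa, H. (1996). Effect of high dimension: by an example of a two sample problem. *Statist. Sinica* 6.
- Bai, Z. and Silverstein, J. (2010). *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer.
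- Blanchard, G. and Fermanian, J.-B. (2023). Nonasymptotic one- and two-sample tests in high dimension with unknown covariance structure. In *Foundations of Modern Statistics*. Springer.
- Chen, L., Paul, D., Prentice, R. and Wang, P. (2011). A regularized Hotelling's $T^2$ test for pathway analysis in proteomic studies. *JASA* 106.
- Chen, S. X. and Qin, Y.-L. (2010). A two-sample test for high-dimensional data with applications to gene-set testing. *Ann. Statist.* 38.
- de Jong, P. (1987). A central limit theorem for generalized quadratic forms. *Probab. Theory Related Fields* 75.
- Gao, H. and Shao, X. (2023). Two sample testing in high dimension via maximum mean discrepancy. *JMLR* 24.
- Giri, N., Kiefer, J. and Stein, C. (1963). Minimax character of Hotelling's $T^2$ test in the simplest case. *Ann. Math. Statist.* 34.
- Gretton, A., Borgwardt, K., Rasch, M., Schölkopf, B. and Smola, A. (2012). A kernel two-sample test. *JMLR* 13.
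- Ingster, Yu. and Suslina, I. (2003). *Nonparametric Goodness-of-Fit Testing under Gaussian Models*. Springer.
- Kiefer, J. and Schwartz, R. (1965). Admissible Bayes character of $T^2$-, $R^2$-, and other fully invariant tests for classical multivariate normal problems. *Ann. Math. Statist.* 36.
- Li, H., Aue, A., Paul, D., Peng, J. and Wang, P. (2020). An adaptable generalization of Hotelling's $T^2$ test in high dimension. *Ann. Statist.* 48.
- Linnik, Yu., Prokhorov, Yu. and Shalaevskii, O. (1967). A contribution to the theory of approximately minimax detecting of a vector signal in a Gaussian noise. *Theory Probab. Appl.* 12.
- Lopes, M., Jacob, L. and Wainwright, M. (2011). A more powerful two-sample test in high dimensions using random projection. *NeurIPS*.
- Onatski, A., Moreira, M. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. *Ann. Statist.* 41.
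- Ramdas, A., Reddi, S., Póczos, B., Singh, A. and Wasserman, L. (2014). On the high-dimensional power of linear-time kernel two-sample testing under mean-difference alternatives. arXiv:1411.6314.
- Ramdas, A., Reddi, S., Póczos, B., Singh, A. and Wasserman, L. (2015). Adaptivity and computation-statistics tradeoffs for kernel and distance based high dimensional two sample testing. arXiv:1508.00655.
- Robinson, B. and Latimer, V. (2025). Spectrally robust covariance shrinkage for Hotelling's $T^2$ in high dimensions. Preprint.
- Yan, J. and Zhang, X. (2023). Kernel two-sample tests in high dimensions: interplay between moment discrepancy and dimension-and-sample orders. *Biometrika* 110.

## Appendix A: Proof of Lemma 4

We use the standard leave-one-out method of random matrix theory. Put $M=n+d$. Implied constants depend only on $\kappa$ and $K$, and $\tilde O$ also hides powers of $\log n$. By (3), $\lambda=O(M)$ and $1/\lambda=\tilde O(1/M)$. In particular, $\sqrt d/\lambda$ and $\sqrt n/\lambda$ are both $\tilde O(n^{-1/2})$.

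Let $z_1,\dots,z_{2n}$ be the noise vectors, so that $G=(\sum_jz_jz_j^T+\lambda I)^{-1}$. Let $G_1$ omit $z:=z_1$. Then
$$Gz=\frac{G_1z}{1+z^TG_1z},\qquad G_1-G=\frac{G_1zz^TG_1}{1+z^TG_1z}.\tag{5}$$

For a vector $s$ with independent standardized coordinates and eighth moments at most $K$, we have (Bai and Silverstein, 2010, Lemma B.26)
$$\mathbb E|s^TAs-\operatorname{tr}A|^4=O(\|A\|_F^4).\tag{6}$$
We also use $\mathbb E(u^Ts)^4=O(\|u\|^4)$.

By (5), removing one vector changes $\operatorname{tr}(\Sigma G)$ by at most $\kappa/\lambda$. Let $G'$ omit at most four vectors. McDiarmid's inequality and (6) give, in $L^4$,
$$\operatorname{tr}(\Sigma G')-\tau=\tilde O(n^{-1/2}),\qquad z^TG_1z-\tau=\tilde O(n^{-1/2}).\tag{7}$$

### A.1 Parts (a) and (b)

Take expectations in $I=\lambda G+\sum_jGz_jz_j^T$. By (5),
$$I=\lambda\,\mathbb EG+2n\,\mathbb E\frac{G_1zz^T}{1+z^TG_1z}.$$

Replace $(1+z^TG_1z)^{-1}$ by $m$. Testing against unit vectors and using Hölder's inequality and (7), the error has operator norm $O(n/\lambda)\,\tilde O(n^{-1/2})=\tilde O(n^{-1/2})$. By (5), $\|\mathbb EG_1-\mathbb EG\|_{\rm op}\le\kappa/\lambda^2$. Hence, with $\bar G=(\lambda I+2nm\Sigma)^{-1}$,
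$$\|\mathbb EG-\bar G\|_{\rm op}=\tilde O(n^{-1/2}/M).$$
All eigenvalues of $\bar G$ are at least a constant times $1/M$. It follows that
$$(1-o(1))\bar G\preceq\mathbb EG\preceq(1+o(1))\bar G.\tag{8}$$

For a unit vector $u$, the Efron–Stein inequality and (5) give
$$\operatorname{Var}(u^TGu)\le2n\,\mathbb E(u^TG_1z)^4=O(n/\lambda^4)=o(M^{-2}).$$
So $\xi^TG\xi=(1+o_P(1))\,\xi^T\bar G\xi$. Finally,
$$\bar G\succeq\frac{\Sigma^{-1}}{\lambda/\sigma^2_{\min}+2nm}\succeq\frac{\Sigma^{-1}}{\kappa\ell+2nm},$$
which proves (b).

By (8) and the concavity of $t\mapsto t/(\lambda+2nmt)$, we have $\tau\le(1+o(1))\,d/(\lambda/\bar\sigma^2+2nm)$. Thus
$$\tau\lambda_0+\frac{2n\tau}{1+\tau}\le(1+o(1))\,d .$$
The left side is increasing in $\tau$ and equals $d$ at $\tau_0=\theta/(1-\theta)$. At $(1+\eta)\tau_0$ it is at least $d(1+\eta)/(1+\eta\theta)$. Since $\theta\le1-1/\kappa$, part (a) follows.

In particular, $m$ is bounded away from zero. By (8) and Cauchy–Schwarz, there is a constant $c_1>0$ with
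$$U\ge\tau^2/d\ge c_1d/M^2.\tag{9}$$

### A.2 Part (c)

By (5), $\mathbb E\operatorname{tr}(G_1-G)=O(d/\lambda^2)$. So removing up to four vectors changes $U$ by $O(d/\lambda^3)$, which is $o(U)$ by (9).

Write $G=G(\sum_jz_jz_j^T+\lambda I)G$. Then
$$\tau=\lambda\,\mathbb E\operatorname{tr}(G\Sigma G)+2n\,\mathbb E\frac{z^TG_1\Sigma G_1z}{(1+z^TG_1z)^2}.$$
The first term is at least $\ell U$, because $\Sigma\preceq\sigma_{\max}^2I$.

In the last expectation, replace $(1+z^TG_1z)^{-2}$ by $m^2$. By (7) and (9), this costs $O(d/\lambda^2)\,\tilde O(n^{-1/2})=o(U)$. So the second term is $(1+o(1))\,2nm^2U$, which proves (c).

### A.3 Part (d)

**The mean.** Let $F=(D_1^0,S_1^0,D_2^0,S_2^0)$, and let $G'$ omit the first two pairs. Put $\tau'=\operatorname{tr}(\Sigma G')$ and write
$$F^TG'F=\tau'I_4+E .$$
By (6), $\|E\|_{\rm op}=\tilde O(\sqrt d/M)$ in $L^4$. The Woodbury identity and a second-order expansion of the inverse give
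$$F^TGF=I_4-\big((1+\tau')I_4+E\big)^{-1}=\frac{\tau'}{1+\tau'}I_4+\frac E{(1+\tau')^2}+O(\|E\|_{\rm op}^2).$$

The $(1,1)$ entry shows that $\mathbb E|\hat h_{11}-(1-m)|\to0$. This proves the claim about $\operatorname{tr}\hat h$. The $(1,3)$ entry shows that
$$\hat h_{12}=m^2D_1^{0T}G'D_2^0+O\big(\|E\|_{\rm op}^2+\|E\|_{\rm op}|\tau'-\tau|\big).$$
By (7) and (9), the remainder is $o(\sqrt U)$ in $L^2$. Also
$$\mathbb E(D_1^{0T}G'D_2^0)^2=\mathbb E\operatorname{tr}(\Sigma G'\Sigma G')=(1+o(1))U.$$
Hence $\mathbb EV(\hat h)=(1+o(1))\,n^2m^4U$. By (9), this is at least a constant times $\min\{d,n^2/d\}$, which tends to infinity.

**The variance.** Let $F_1=(D_1^0,S_1^0)$, and let $G''$ and $\hat h''$ be computed without the first pair. For $j\ge2$ put $b_j=F_1^TG''D_j^0\in\mathbb R^2$. Let $N=(I_2+F_1^TG''F_1)^{-1}$, which satisfies $0\preceq N\preceq I_2$. The Woodbury identity gives
$$|\hat h_{1j}|\le\|b_j\|,\qquad \hat h''_{jl}-\hat h_{jl}=b_j^TNb_l\qquad(j,l\ge2).$$

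The matrix $(b_j^TNb_l)$ is positive semidefinite with trace at most $\sum_j\|b_j\|^2$. The off-diagonal parts of $\hat h$ and $\hat h''$ have operator norm at most one. Therefore
$$|V(\hat h)-V(\hat h'')|\le4\sum_{j\ge2}\|b_j\|^2 .$$
Since $F_1$ is independent of $G''D_j^0$, we have $\mathbb E\|b_j\|^4=O(d^2/\lambda^4)$. The Efron–Stein inequality and (9) now give
$$\operatorname{Var}V(\hat h)=O(n^3d^2/\lambda^4)=\tilde O(1/n)\,\big(\mathbb EV(\hat h)\big)^2 .$$
This proves (d). ∎

## Appendix B: The case $\lambda=\infty$

We show that, for $(n,d)\to\infty$ at any rate and any sequence of alternatives, the power is
$$\Phi(b-z_\alpha)+o(1),\qquad b=\frac{n\|\delta\|^2}{\sqrt{8\operatorname{tr}\Sigma^2}}.\tag{10}$$
By A2, $b\ge a/\kappa$. Equality holds asymptotically for $\Sigma=\operatorname{diag}(1,\kappa,\dots,\kappa)$ and $\delta=(\psi,0,\dots,0)^T$. So (10) implies that the efficiency is $1/\kappa^2$.

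Scale the eigenvalues of $\Sigma$ to lie in $[1,\kappa]$, and let $h^0=D^{0T}D^0$. Then $\mathbb E(h^0_{12})^2=\operatorname{tr}\Sigma^2$ and $\mathbb E(h^0_{12})^4=O(d^2)$. The U-statistic $V(h^0)$ thus has variance $O(n^3d^2)$, and
$$V(h^0)=(1+o_P(1))\,n^2\operatorname{tr}\Sigma^2 .$$
Separating the cycles with four distinct indices from the rest,
$$\mathbb E\operatorname{tr}\big[(h^0_{\rm off})^4\big]\le n^4\operatorname{tr}\Sigma^4+O(n^3d^2)=o(n^4d^2).$$
So the condition of Section 4.3 holds for $h^0$.

Next, $h_{ij}-h^0_{ij}=\delta^T(D^0_i+D^0_j)/\sqrt2+\|\delta\|^2/2$. Consequently
$$\|(h-h^0)_{\rm off}\|_F=O_P(n\|\delta\|+n\|\delta\|^2),$$
$$\sum_{i\ne j}(h_{ij}-h^0_{ij})=\tfrac12n(n-1)\|\delta\|^2+O_P(n^{3/2}\|\delta\|).$$

If $b$ is bounded, both $O_P$ terms are $o_P(n\sqrt d)$. Then the critical value tends to $z_\alpha$ and $Z(h)=Z(h^0)+b+o_P(1)$, which gives (10).

If $b\to\infty$, the numerator of $Z(h)$ is $(1+o_P(1))\,n^2\|\delta\|^2/2$ and its denominator is $o_P(n^2\|\delta\|^2)$. The critical value is at most $\alpha^{-1/2}$ by Chebyshev's inequality, so the power tends to one. Every subsequence has a further subsequence in one of these two cases, which proves (10). ∎
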